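# Bernstein–von Mises Theory for Unrestricted Generalized Variational Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-sample behavior of generalized variational inference (GVI) posteriors with $f$-divergence, separable Bregman, and Rényi penalties. For smooth losses in fixed dimension and arbitrary convex generators, we find every nondegenerate limit of the rescaled posterior, with a necessary and sufficient condition for each. The limits form a one-parameter family of Student, Gaussian, and compactly supported laws. An $f$-divergence posterior forgets its prior if and only if its limit is Gaussian. The Bernstein–von Mises theorem holds if and only if the derivative of the generator has asymptotically logarithmic increments. Rényi posteriors violate that theorem in every fixed dimension, but recover it in infinite dimension. For every order above one, they contract at the Bayesian rate under the standard Bayesian hypotheses. In models with infinitely many regular directions they satisfy the semiparametric Bernstein–von Mises theorem, although they are asymptotically singular to the Bayesian posterior.

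## 1 Introduction

Generalized variational inference combines a prior $P$ on a parameter space $\Theta$, a loss $\ell_n$ computed from $n$ observations, a divergence $\mathsf D$, and a weight $\alpha>0$ into the posterior

$$
Q_n\in\operatorname*{arg\,min}_{Q\in\mathcal P(\Theta)}\left\{\int\ell_n\,\mathrm dQ+\alpha\,\mathsf D(Q\Vert P)\right\}. \tag{1}
$$

The Kullback–Leibler (KL) divergence gives the Gibbs posterior. Suppose that $\ell_n/n$ is smooth, with minimizer $\hat\theta_n$ and limiting Hessian $H$. That posterior then satisfies the Bernstein–von Mises theorem

$$
\bigl\|Q_n-N\bigl(\hat\theta_n,\alpha(nH)^{-1}\bigr)\bigr\|\longrightarrow0 \tag{2}
$$

in total variation (Chernozhukov and Hong, 2003; Miller, 2021). Consequently the prior is forgotten, and Bayesian credible sets in a well-specified model are confidence sets.

Knoblauch et al. (2022) proposed other divergences as a means to better uncertainty quantification and lower sensitivity to the prior. Judging these aims requires a replacement for (2). Westerhout and Nguyen (2026) solved (1) explicitly for $f$-, separable Bregman, and Rényi divergences, and listed concentration, Bernstein–von Mises limits, and coverage as open questions. This paper answers those questions for the three classes.

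In fixed dimension the answer is a classification (Theorem 1). For the first two classes, one index of the generator determines the limiting shape and the polynomial rate. A nonzero index gives a non-Gaussian limit at a rate other than $n^{-1/2}$. Among $f$-divergences, exactly the generators of index zero forget the prior (Theorem 2).

In infinite dimension, Rényi penalties of order above one give valid inference (Theorems 4 and 5). Their failure of (2) disappears when the model has infinitely many regular directions. The resulting credible intervals have the Bayesian length and asymptotically exact coverage, with no tuning of $\alpha$.

Earlier theory for non-KL penalties includes consistency (Knoblauch, 2019), regret bounds (Alquier, 2021), and upper bounds on the concentration rate for bounded divergences (Mildner et al., 2025). We know of no earlier limit law or coverage theorem for (1) under these penalties.

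Section 2 gives the setting and collects the limits in Table 1. Section 3 treats $f$-divergences and Bregman divergences, Section 4 treats Rényi divergences, and Section 5 discusses the scope of the results. The proofs follow in the Supplementary Material, whose numbering carries the prefix S.

## 2 Limit laws

This section defines the penalties and the limiting family. Table 1 specializes the fixed-dimensional results to common divergences.

**Penalties.** Let $f:[0,\infty)\to(-\infty,\infty]$ be convex and finite on $(0,\infty)$, with $f(0)=f(0+)$. Write $f'$ for its right derivative. Let $\mu$ be a $\sigma$-finite measure, let $p=\mathrm dP/\mathrm d\mu$, and let $s\in\partial f(p)$ be real-valued and measurable. The separable Bregman divergence is

$$
\mathsf D(Q\Vert P)=\int\{f(q)-f(p)-s\,(q-p)\}\,\mathrm d\mu,\qquad q=\mathrm dQ/\mathrm d\mu. \tag{3}
$$

An $f$-divergence is the special case $\mu=P$, $p=1$, with $s$ constant. The Rényi divergence of order $r>0$, $r\ne1$, is

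$$
\mathsf D(Q\Vert P)=\frac1{r-1}\log\int(\mathrm dQ/\mathrm dP)^r\,\mathrm dP. \tag{4}
$$

Each divergence is infinite when the indicated density does not exist. A *solution* is a minimizer of (1) for which both terms are finite. If there are several, the results hold for any choice, taken to be measurable in the data.

**Standing assumptions.** Until Section 4.2, $\Theta\subseteq\mathbb R^d$ is a Borel set with interior point $\theta_0$, and $\ell_n=nL_n$. The weight may depend on $n$, provided that $\beta_n=n/\alpha_n\to\infty$ and $\beta_{n+1}/\beta_n\to1$. We fix a data sequence along which the following conditions hold.

- **(A1)** $L_n$ has a global minimizer $\hat\theta_n\to\theta_0$, and $\liminf_n\inf_{|\theta-\theta_0|\ge\delta}\{L_n(\theta)-L_n(\hat\theta_n)\}>0$ for every $\delta>0$.
- **(A2)** $L_n$ is $C^2$ on a fixed neighborhood of $\theta_0$, and $\lim_{\delta\downarrow0}\limsup_n\sup_{|\theta-\theta_0|\le\delta}|\nabla^2L_n(\theta)-H|=0$ for a positive definite matrix $H$.
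- **(A3)** $L_n$ is real-valued and $P$-integrable.
- **(A4)** Near $\theta_0$, the function $s$ is $C^2$, and $\mu$ has a Lebesgue density that is continuous at $\theta_0$ with value $\mu_0>0$.

For Rényi penalties, (A4) is read with $\mu=P$ and $s=0$.

**Notation.** Let $\tilde\theta_n$ minimize $\tilde L_n=L_n-s/\beta_n$ over a small fixed ball around $\theta_0$. Strong convexity gives $\tilde\theta_n=\hat\theta_n+O(1/\beta_n)$. The two points coincide for $f$-divergences and Rényi divergences. Put

$$
x=H^{1/2}(\theta-\tilde\theta_n),\qquad c=\mu_0/\sqrt{\det H}.
$$

We identify $Q_n$ with the law of $x$ when convenient. The total variation norm $\|\cdot\|$ is the $L^1$ norm of the density.

**The limiting family.** For $-2/d<\rho\le\infty$, let $\mathsf B_\rho$ be the law on $\mathbb R^d$ with density $e_\rho(|y|^2/2)/Z_\rho$, where $Z_\rho$ is the normalizing constant and

$$
e_\rho(z)=(1-\rho z)_+^{1/\rho},\qquad e_0(z)=e^{-z},\qquad e_\infty(z)=\mathbf 1\{z<1\}. \tag{5}
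$$

For $\rho<0$ this is a scaled Student law with $2/|\rho|-d$ degrees of freedom. For $\rho=0$ it is standard Gaussian, and for $\rho>0$ it has compact support.

**Table 1.** Limits in dimension $d$, up to dilation, for fixed $\alpha$. The last column gives the limiting coverage of credible ellipsoids when $\sqrt n(\hat\theta_n-\theta_0)$ converges in law to $N(0,H^{-1})$.

| Divergence | Scale | Limit | Coverage |
|---|---|---|---|
| KL | $n^{-1/2}$ | Gaussian | nominal iff $\alpha=1$ |
| $a\,\mathsf{KL}(Q\Vert P)+b\,\mathsf{KL}(P\Vert Q)$, $a,b>0$ | $n^{-1/2}$ | Gaussian | nominal iff $a\alpha=1$ |
| Cressie–Read and density power, $f''(t)=t^{\rho-1}$, $\rho>0$ | $n^{-1/(2+d\rho)}$ | $\mathsf B_\rho$ | $1$ |
| Pearson $\chi^2$ and least squares | $n^{-1/(2+d)}$ | $\mathsf B_1$ | $1$ |
| Squared Hellinger, $d\le3$ | $n^{-2/(4-d)}$ | Student $t_{4-d}$ | $0$ |
| Reverse KL and Burg, $d=1$ | $n^{-1}$ | Cauchy | $0$ |
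| Rényi, $r>d/(d+2)$ | $n^{-1/2}$ | $\mathsf B_{r-1}$ | incorrect at some levels |
| Rényi, $r\le d/(d+2)$, when solutions exist | $o(n^{-1/2})$ | — | $0$ |

For squared Hellinger with $d=4$, and for reverse KL and Burg with $d=2$, solutions exist but no scaling gives a nondegenerate limit. In higher dimensions these penalties have no solution once $n$ is large.

## 3 General theory for $f$-divergences and Bregman divergences

This section concerns the penalty (3). The generator need be neither differentiable nor strictly convex.

### 3.1 Classification of the limits

We say that $f$ has *index* $\rho\in\mathbb R$ if, for some positive function $a$,

$$
\lim_{t\to\infty}\frac{f'(tv)-f'(t)}{a(t)}=\frac{v^\rho-1}{\rho}\qquad\text{for every }v>0. \tag{6}
$$

The right side means $\log v$ when $\rho=0$. We say that $f$ has index $\infty$ if $f'(t)\to\infty$ and $f'(tv)/f'(t)\to\infty$ for every $v>1$. For example, $f''(t)\sim a_0t^{\rho-1}$ gives index $\rho$ with $a(t)=a_0t^\rho$. This covers the first six rows of Table 1.

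**Theorem 1 (Classification).** *Assume (A1)–(A4).*

*(i) A solution exists for all large $n$ if*

$$
\int_1^\infty\{f'(\infty)-f'(t)\}^{d/2}\,\mathrm dt=\infty, \tag{7}
$$

*and in particular if $f'(\infty)=\infty$. If (7) fails, solutions exist for only finitely many $n$.*

*(ii) The following are equivalent.*

- *(a) Solutions exist for all large $n$, and for some $\sigma_n>0$ the $Q_n$-law of $x/\sigma_n$ converges weakly to a probability measure other than $\delta_0$.*
- *(b) The generator has an index $\rho\in(-2/d,\infty]$.*

*(iii) Under (b), the scale can be chosen so that the law of $x/\sigma_n$ converges to $\mathsf B_\rho$ in total variation. Every limit in (a) is therefore a dilation of $\mathsf B_\rho$. For finite $\rho$, this scale satisfies*

$$
\beta_n\sigma_n^2\sim a\!\left(\frac1{cZ_\rho\sigma_n^d}\right). \tag{8}
$$

The proof is in Section S2. When $a(t)=a_0t^\rho$, relation (8) gives

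$$
\sigma_n\sim\left\{\frac{a_0}{\beta_n(cZ_\rho)^\rho}\right\}^{1/(2+d\rho)}.
$$

The weights $\alpha_n$ change the scale but not the shape. For an $f$-divergence, $c$ is proportional to the prior density at $\theta_0$. When $\rho\ne0$, that density therefore affects the posterior width to leading order.

### 3.2 Forgetting the prior and coverage

The next theorem characterizes the two main consequences of (2), without assuming that a limit exists. The *credible ellipsoid* of level $\gamma\in(0,1)$ is the smallest set $\{|x|\le R\}$ with posterior mass at least $\gamma$.

**Theorem 2 (Forgetting, normality, and coverage).** *Assume (A1)–(A4) and (7).*

*(i) For an $f$-divergence, the following are equivalent.*

- *(a) The generator has index zero.*
- *(b) For some $\sigma_n>0$, the $Q_n$-law of $x/\sigma_n$ converges weakly to $N(0,I_d)$.*
- *(c) The posteriors from any two priors satisfying (A3) and (A4) obey $\|Q_n-Q_n'\|\to0$.*

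*(ii) Consider any penalty (3) with fixed $\alpha$. The $Q_n$-law of $\sqrt n\,x$ converges weakly to a probability measure other than $\delta_0$ if and only if, for some $\kappa>0$,*

$$
\lim_{t\to\infty}\alpha\{f'(tv)-f'(t)\}=\kappa\log v\qquad\text{for every }v>0. \tag{9}
$$

*In that case $\|Q_n-N(\hat\theta_n,\kappa(nH)^{-1})\|\to0$.*

*(iii) In the setting of (ii), suppose that (A1)–(A3) hold almost surely with nonrandom $\theta_0$ and $H$. Suppose also that $\sqrt n(\hat\theta_n-\theta_0)$ converges in law to $N(0,H^{-1})$. Then the credible ellipsoids have asymptotically nominal coverage at every level if and only if (9) holds with $\kappa=1$.*

The proof is in Section S3. Condition (9) implies $f(t)\sim(\kappa/\alpha)\,t\log t$, but this growth alone is insufficient. The generator with $f'(t)=\log t+\tfrac12\sin\log t$ has no index. Its posterior has no nondegenerate limit and does not forget the prior.

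**Relation to existing results.** Power generators with exactly quadratic losses are known to produce the densities (5), often called $q$-Gaussians (Martins et al., 2022; Sklaviadis et al., 2026). The compactly supported profiles also occur in regularized optimal transport (Garriz-Molina et al., 2024; Cardoso-Perelló et al., 2026). Theorem 1 shows that no convex generator produces any other limit in (1), and identifies each domain of attraction. Condition (6) is de Haan's extended regular variation, which plays the same role in extreme value theory (de Haan and Ferreira, 2006). Bissiri et al. (2016) single out KL by requiring exact coherence of sequential updates. Theorem 2 determines how much of KL is needed for its large-sample properties.

## 4 Rényi divergences

This section concerns the penalty (4). Put $h=r/(r-1)$.

### 4.1 Fixed dimension

**Theorem 3 (Rényi limits).** *Assume (A1), (A2), and (A4). If $r>d/(d+2)$, solutions exist for all large $n$, and the $Q_n$-law of $\sqrt{\beta_n}\,x$ converges in total variation to the law with density proportional to*

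$$
\left(1-\frac{|y|^2}{2h+d}\right)_+^{h-1}. \tag{10}
$$

*If $r\le d/(d+2)$, then $\sqrt{\beta_n}\,x\to0$ in $Q_n$-probability along every subsequence on which solutions exist.*

The proof is in Section S4. A beta integral shows that (10) has identity covariance. It thus has the covariance of the KL limit but a different shape. For $r=2$, $d=1$, and $\alpha=1$, a nominal 95% interval has limiting coverage of about 93%.

### 4.2 Contraction in general models

For the rest of this section, $\Theta$ is any measurable space, $r>1$, and $\alpha=1$. Losses are real-valued and satisfy $\int e^{-\ell_n}\,\mathrm dP<\infty$, which guarantees that solutions exist.

In the *i.i.d. setting*, observations $X_1,\dots,X_n$ have density $p_0$, the model consists of positive densities $p_\theta$, and $\ell_n(\theta)=\sum_i\log(p_0/p_\theta)(X_i)$. The integrability condition then holds almost surely. Write $P_0$, $P_\theta$, and $\mathbb P_n$ for expectation under $p_0$, $p_\theta$, and the empirical measure. Let $d_H$ be the Hellinger distance and let $N(\cdot)$ denote covering numbers.

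**Theorem 4 (Contraction).** *(i) Every Rényi posterior of order $r>1$ satisfies*

$$
\frac{\mathrm dQ_n}{\mathrm dP}\le\frac{e^{1-\ell_n}}{\sup_{t\in\mathbb R}e^{-t}P(\ell_n\le t)}. \tag{11}
$$

*(ii) In the i.i.d. setting, let $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$. Suppose that, for a constant $C>0$ and sets $\Theta_n$,*

$$
\begin{gathered}
P\bigl\{\theta:P_0\log(p_0/p_\theta)\le\varepsilon_n^2,\ P_0\log^2(p_0/p_\theta)\le\varepsilon_n^2\bigr\}\ge e^{-Cn\varepsilon_n^2},\\
\log N(\varepsilon_n,\Theta_n,d_H)=O(n\varepsilon_n^2),\qquad P(\Theta_n^c)\le e^{-(C+4)n\varepsilon_n^2}.
\end{gathered} \tag{12}
$$

*Then $Q_n\{d_H(p_\theta,p_0)>M\varepsilon_n\}\to0$ in probability for some $M$. Also $Q_n(E_n)\to0$ in probability for all nonrandom sets $E_n$ with $P(E_n)\le e^{-(C+4)n\varepsilon_n^2}$.*

The proof is in Section S5. Conditions (12) are those used by Ghosal et al. (2000, Theorem 2.1) for the Bayesian posterior. Every rate obtained by verifying them therefore holds for every order $r>1$.

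### 4.3 The Bernstein–von Mises theorem in infinite dimension

Let $T_{n,1},T_{n,2},\dots$ be measurable real functions on $\Theta$, possibly depending on the data. In applications they are standardized functionals centered at efficient estimators.

We call them a *regular system* if the following holds for every $K$ and every $t\in\mathbb Q^K$, with $T_n=(T_{n,1},\dots,T_{n,K})$. There are measurable maps $\Phi_n:\Theta\to\Theta$ and $J_n:\Theta\to[0,\infty)$ such that

$$
\int(F\circ\Phi_n)\,J_n\,\mathrm dP\le\int F\,\mathrm dP\qquad\text{for all measurable }F\ge0, \tag{13}
$$

and, in $Q_n$-probability,

$$
J_n\to1,\qquad T_n\circ\Phi_n-T_n\to t,\qquad \ell_n\circ\Phi_n-\ell_n-t^\top T_n\to|t|^2/2. \tag{14}
$$

Here $\Phi_n$ is a local shift and $J_n$ is its change-of-variables factor under the prior. The conditions express local asymptotic normality and local flatness of the prior. For random losses, the convergence in (14) and in the next theorem is understood to hold in sampling probability.

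**Theorem 5 (Bernstein–von Mises for Rényi posteriors).** *Let $r>1$, and let $(T_{n,j})$ be a regular system. Then, for every $m$, the $Q_n$-law of $(T_{n,1},\dots,T_{n,m})$ converges weakly to $N(0,I_m)$. At the same time, the Bayesian posterior $\mathrm d\Pi_n\propto e^{-\ell_n}\mathrm dP$ satisfies $\|Q_n-\Pi_n\|\to2$.*

The proof is in Section S6. It first shows that each $K$-dimensional limit is a scale mixture of the laws (10). The first- and second-order optimality conditions for (1) then force the mixing distribution to concentrate as $K\to\infty$. No local limit theorem for the loss is needed.

We verify the hypotheses for density estimation on a compact cube $\mathcal X$. Let $p_\theta=e^\theta/\int e^\theta$, and let $P$ be a centered Gaussian measure on $C(\mathcal X)$ whose reproducing kernel Hilbert space $\mathbb H$ is infinite-dimensional. Suppose that $\theta_0=\log p_0$ lies in the support of $P$. Let $\varepsilon_n\to0$ satisfy $n\varepsilon_n^2\to\infty$ and

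$$
\inf_{b\in\mathbb H:\,\|b-\theta_0\|_\infty<\varepsilon_n}\|b\|_{\mathbb H}^2-\log P(\|\theta\|_\infty<\varepsilon_n)\le n\varepsilon_n^2. \tag{15}
$$

**Corollary 6 (Density estimation).** *Let $\psi$ be bounded and measurable, with $V=\operatorname{Var}_{p_0}\psi>0$. Suppose that some $\psi_n\in\mathbb H$ and $\zeta_n>0$ satisfy*

$$
\|\psi_n-\psi\|_\infty\le\zeta_n,\qquad\|\psi_n\|_{\mathbb H}\le\sqrt n\,\zeta_n,\qquad\sqrt n\,\varepsilon_n\zeta_n\to0. \tag{16}
$$

*This holds in particular when $\psi\in\mathbb H$. For every $r>1$, the Rényi posterior contracts at Hellinger rate $\varepsilon_n$. The $Q_n$-law of $\sqrt n(P_\theta\psi-\mathbb P_n\psi)$ converges weakly to $N(0,V)$ in probability, and equal-tailed credible intervals for $P_0\psi$ have asymptotically nominal coverage.*

The proof is in Section S7. The logarithm in (4) is essential to these results. Cressie–Read posteriors have densities of the same form as Rényi posteriors, but they cannot concentrate on sets of superpolynomially small prior mass.

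**Proposition 7 (Power penalties).** *In the i.i.d. setting, suppose that $\int P_0\log(p_0/p_\theta)\,P(\mathrm d\theta)<\infty$. Let $Q_n$ solve (1) for an $f$-divergence with $f(t)\ge t^{1+\eta}$ for large $t$, where $\eta>0$. Then $Q_n(E_n)\to0$ in probability whenever $P(E_n)=o(n^{-1/\eta})$.*

The proof is in Section S5. If the prior mass of an $\varepsilon$-ball around the truth decays faster than every power of $\varepsilon$, these posteriors attain no polynomial contraction rate.

**Relation to existing results.** The local shifts in (14) and the approximation condition (16) follow Castillo and Rousseau (2015), whose theorem concerns the Bayesian posterior. By the singularity assertion of Theorem 5, their conclusion cannot be transferred to $Q_n$ by total variation approximation or contiguity. In statistical mechanics, equivalence of the Rényi and Gibbs ensembles has been obtained for the ideal gas (Parvan and Biró, 2010) and under a Gaussian density of states (Giudice et al., 2021). The last step of our proof is a version of the classical Gaussian limit for coordinates on a high-dimensional sphere (Diaconis and Freedman, 1987).

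## 5 Discussion

In regular parametric models, a separable penalty with fixed weight gives calibrated credible ellipsoids exactly when it agrees with KL in the sense of (9), with $\kappa=1$. This condition leaves the generator free on bounded intervals, so there remains room to modify finite-sample behavior. In nonparametric models, Rényi penalties of order above one give posteriors that are far from the Bayesian posterior and still support efficient inference for regular functionals.

The results concern unrestricted optimization, and a variational family may change the limits. The classification also uses a smooth loss with nonsingular Hessian. Singular models, transport penalties, and rates of convergence in Theorem 5 remain open.

# Supplementary Material

We use the following three results of Westerhout and Nguyen (2026).

**(F1)** (Their Theorem 2, with comparison measure $P$.) Under (A1) and (A3), a function $q$ is the density of a solution for (3) if and only if it has unit mass and, for some $\lambda\in\mathbb R$ and $\mu$-almost every $\theta$, the value $q(\theta)$ minimizes $f(t)-\{s(\theta)+\lambda-\beta_nL_n(\theta)\}t$ over $t\ge0$.

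**(F2)** (Their Theorem 4 and Proposition S11.) Let $r>1$, $\alpha=1$, and $\int e^{-\ell}\,\mathrm dP<\infty$. Put $A_j(\lambda)=\int(\lambda-\ell)_+^j\,\mathrm dP$. Solutions exist, and their $P$-densities are the functions $(\lambda-\ell)_+^{h-1}/A_{h-1}(\lambda)$ for which $\lambda$ globally maximizes $e^{-\lambda}A_h(\lambda)$. Each maximizer satisfies $A_h(\lambda)=hA_{h-1}(\lambda)\in(0,\infty)$.

**(F3)** (Their Theorem 5.) Let $0<r<1$, $\alpha=1$, and $\operatorname{ess\,inf}\ell=0$. Put $k=r/(1-r)$ and $C_j(\tau)=\int(\tau+\ell)^{-j}\,\mathrm dP$. A solution exists if and only if $C_k(\tau)=kC_{k+1}(\tau)<\infty$ for some $\tau\ge0$. It is then unique, with $P$-density $(\tau+\ell)^{-k-1}/C_{k+1}(\tau)$.

## S1 Reduction to a quadratic loss

Define $g(y)=\sup\{t>0:f'(t)<y\}$, with $\sup\emptyset=0$, and let $g_+(y)=g(y+)$. Right continuity of $f'$ gives

$$
g(y)>t\iff f'(t)<y\qquad(t>0). \tag{S1}
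$$

Thus $g$ is nondecreasing, left continuous, and finite on $(-\infty,f'(\infty))$. Its limits at $-\infty$ and $\infty$ are $0$ and $\infty$. The minimizers of $f(t)-yt$ are the finite points of $[g(y),g_+(y)]$.

Put $w_n=\tilde L_n-\tilde L_n(\tilde\theta_n)$. By (F1), the solutions are the unit-mass functions that satisfy, for some $\lambda_n$,

$$
g(\lambda_n-\beta_nw_n)\le q_n\le g_+(\lambda_n-\beta_nw_n). \tag{S2}
$$

For every $b>1$, (A2) and (A4) give $\delta\in(0,1)$ such that, for large $n$ and $0<|x|\le\delta$,

$$
\frac{|x|^2}{2b^2}<w_n<\frac{b^2|x|^2}2,\qquad\frac cb\le\frac{\mathrm d\mu}{\mathrm dx}\le cb. \tag{S3}
$$

For every $\delta>0$, (A1) gives $\eta>0$ such that $\beta_nw_n\ge2\eta\beta_n-s$ on $\{|x|>\delta\}$ for large $n$. Since $s\in\partial f(p)$, we have $g_+(s-\eta\beta_n)\le g(s)\le p$. Dominated convergence therefore yields

$$
\sup_{\lambda\le\eta\beta_n}\int_{|x|>\delta}g_+(\lambda-\beta_nw_n)\,\mathrm d\mu\le\int g_+(s-\eta\beta_n)\,\mathrm d\mu\longrightarrow0. \tag{S4}
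$$

Given a solution, define

$$
k_n(x)=c\,g(\lambda_n-\beta_n|x|^2/2),\qquad K_n(\mathrm dx)=k_n(x)\mathbf 1\{|x|\le1\}\,\mathrm dx.
$$

Let $\omega$ be the volume of $\{y\in\mathbb R^d:|y|^2\le2\}$.

**Lemma S1 (Quadratic approximation).** *Along any subsequence on which solutions exist, $\limsup\lambda_n/\beta_n\le0$ and $\|Q_n-K_n\|\to0$. The functions $k_n$ tend to zero uniformly outside each neighborhood of the origin. For every $T>0$, the measure $(k_n-cT)_+\mathrm dx$ is within $o(1)$ of $Q_n$ in total variation, and*

$$
c\,\omega\,\beta_n^{-d/2}\int_T^\infty\{\lambda_n-f'(t)\}_+^{d/2}\,\mathrm dt\longrightarrow1. \tag{S5}
$$

*Proof.* Suppose that $\lambda_n\ge\epsilon\beta_n$ infinitely often. By (S3), $q_n\ge g(\epsilon\beta_n/2)\to\infty$ on a ball whose $\mu$-measure is bounded below. This contradicts unit mass. Hence $\limsup\lambda_n/\beta_n\le0$. For every $\delta>0$, it follows that $\sup_{|x|\ge\delta}k_n\to0$, and (S4) gives $Q_n(|x|>\delta)\to0$.

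Fix $b>1$ and take $\delta$ from (S3). On $0<|x|\le\delta$, both $\mathrm dQ_n/\mathrm dx$ and $k_n(x)$ lie between $b^{-1}k_n(bx)$ and $b\,k_n(x/b)$. If $M_n$ is the mass of $K_n$, these bounds have integrals $b^{-d-1}M_n+o(1)$ and $b^{d+1}M_n+o(1)$ over that ball. Since $b>1$ is arbitrary, $M_n\to1$. Moreover,

$$
\limsup\|Q_n-K_n\|\le b^{d+1}-b^{-d-1},
$$

and we let $b\downarrow1$.

Finally, $\int_{|x|\le1}\min(k_n,cT)\,\mathrm dx\to0$ by bounded convergence, and $(k_n-cT)_+$ eventually vanishes outside the unit ball. This proves the assertion about $(k_n-cT)_+$. Integrating that function by its level sets, using (S1), gives (S5). ∎

## S2 Proof of Theorem 1

We use three facts about an eventually positive measurable function $A$ (Bingham et al., 1987, Theorems 1.4.1, 1.5.2, and 1.5.6).

- If $A(bt)/A(t)$ has a finite positive limit as $t\to\infty$ for all $b$ in a set of positive measure, then for some $\rho$ it tends to $b^\rho$ for all $b>0$. Such an $A$ is *regularly varying* of index $\rho$.
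- This convergence is locally uniform in $b$.
- Potter's bounds hold: for each $\epsilon>0$ and all large $t,t'$, we have $A(t')/A(t)\le2\max\{(t'/t)^{\rho+\epsilon},(t'/t)^{\rho-\epsilon}\}$.

**Existence.** If (7) fails and solutions exist along a subsequence, (S5) forces $\lambda_n\le f'(\infty)$ eventually. The left side of (S5), with $T=1$, is then $O(\beta_n^{-d/2})$. This is a contradiction.

Suppose that (7) holds. Take $\delta$ from (S3) with $b=2$, and the corresponding $\eta$ from (S4). For fixed large $n$, put

$$
\Lambda=\min\{f'(\infty),\eta\beta_n\},\qquad M(\lambda)=\int g(\lambda-\beta_nw_n)\,\mathrm d\mu.
$$

The function $M$ is nondecreasing and left continuous. It is finite below $\Lambda$, by (S3) and (S4), and tends to zero at $-\infty$.

If $f'(\infty)=\infty$, the first argument in Lemma S1 gives $M(\Lambda)>1$ for large $n$. Otherwise $\Lambda=f'(\infty)$ for large $n$. Integration by level sets and (7) then give

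$$
M(\Lambda)\ge\frac c2\int_{|x|\le\delta}g\bigl(f'(\infty)-2\beta_n|x|^2\bigr)\,\mathrm dx=\infty.
$$

In both cases some $\lambda<\Lambda$ satisfies $M(\lambda)\le1\le M(\lambda+)<\infty$. A convex combination of the two bounds in (S2) has unit mass and is a solution. This proves (i).

**Sufficiency of an index.** Suppose that $f$ has index $\rho>-2/d$. For finite $\rho$, (6) shows that $\Delta(t)=f'(2t)-f'(t)$ is asymptotic to a positive multiple of $a(t)$ and is regularly varying of index $\rho$. Hence $f'(\infty)-f'(t)\ge t^{\rho+o(1)}$, and (7) holds. For $\rho=\infty$, (7) is immediate.

By (7) and (S5), $\lambda_n<f'(\infty)$ eventually, so $t_n=g(\lambda_n)$ is finite. Since $k_n\le ct_n$, Lemma S1 with arbitrary $T$ gives $t_n\to\infty$. By (S1),

$$
f'(t_nv)<\lambda_n\le f'(t_n)\qquad(0<v<1). \tag{S6}
$$

Put $a_n=a(t_n)$ for finite $\rho$, and $a_n=\lambda_n$ for $\rho=\infty$. In the latter case $a_n\to\infty$. Define

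$$
\sigma_n^2=a_n/\beta_n,\qquad R_n(v)=\{\lambda_n-f'(t_nv)\}/a_n\qquad(0<v<1).
$$

For finite $\rho$, applying (6) in (S6) and letting $v\uparrow1$ gives $\{f'(t_n)-\lambda_n\}/a_n\to0$. Hence $R_n(v)\to R(v)=(1-v^\rho)/\rho$, read as $-\log v$ at $\rho=0$. Choose $\gamma$ with $\max(-\rho,0)<\gamma<2/d$. For a sufficiently large $T$, Potter's bounds give

$$
0\le R_n(v)\le a_n^{-1}\sum_{j\ge0:\,2^jv<1}\Delta(2^jvt_n)\le Cv^{-\gamma}\qquad(T/t_n\le v<1).
$$

For $\rho=\infty$, the bound $\lambda_n>f'(t_n\sqrt v)$ gives $R_n(v)\to R(v)=1$. If $f'(T)\ge0$, then $0\le R_n\le1$ on $[T/t_n,1)$.

By (S1) and (5),

$$
\frac{(k_n(\sigma_ny)-cT)_+}{ct_n}=\int_{T/t_n}^1\mathbf 1\{|y|^2/2<R_n(v)\}\,\mathrm dv,\qquad
e_\rho(|y|^2/2)=\int_0^1\mathbf 1\{|y|^2/2<R(v)\}\,\mathrm dv.
$$

The $L^1(\mathbb R^d)$ distance between these functions is at most

$$
\omega\int_0^1\bigl|R_n(v)^{d/2}\mathbf 1\{v\ge T/t_n\}-R(v)^{d/2}\bigr|\,\mathrm dv,
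$$

which tends to zero by dominated convergence. Lemma S1 now gives $ct_n\sigma_n^dZ_\rho\to1$ and convergence to $\mathsf B_\rho$ in total variation. Local uniformity in the regular variation of $a$ gives (8). This proves (iii) and the implication from (b) to (a).

**Necessity: consecutive scales.** Assume (a), with limit $\nu\ne\delta_0$. Since $x\to0$ in $Q_n$-probability, we have $\sigma_n\to0$.

Put $b_n=(\beta_n/\beta_{n+1})^{1/2}\to1$. The function $k_{n+1}(b_nx)=c\,g(\lambda_{n+1}-\beta_n|x|^2/2)$ lies either everywhere above or everywhere below $k_n(x)$. Both have integral $1+o(1)$ on the unit ball, so their $L^1$ distance there tends to zero. Thus, under $Q_{n+1}$, both $x/\sigma_n$ and $x/\sigma_{n+1}$ converge in law to $\nu$.

The ratio $\sigma_{n+1}/\sigma_n$ cannot accumulate at $0$ or $\infty$, because $\nu\ne\delta_0$. For the same reason, $\nu$ is invariant under no nontrivial dilation. Hence $\sigma_{n+1}/\sigma_n\to1$.

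**Necessity: inversion.** Redefine

$$
t_n=1/(c\sigma_n^d),\qquad a_n=\beta_n\sigma_n^2,\qquad G_n(z)=g(\lambda_n-a_nz)/t_n\quad(z>0).
$$

By Lemma S1, the measures $G_n(|y|^2/2)\mathbf 1\{|y|\le1/\sigma_n\}\,\mathrm dy$ converge weakly to $\nu$. The $G_n$ are nonincreasing, so the mass bound makes them eventually bounded at each $z>0$. Every Helly limit $G$ gives the density $G(|y|^2/2)$ of $\nu$ away from the origin. Hence the whole sequence converges to such a $G\not\equiv0$ at its continuity points.

Put $R(v)=\sup\{z>0:G(z)>v\}$ and $v_*=G(0+)\in(0,\infty]$. Then $R$ is finite and nonincreasing, it is positive exactly on $(0,v_*)$, and $\omega\int_0^\infty R^{d/2}\,\mathrm dv\le1$. By (S1), the corresponding inverse of $G_n$ is $\{\lambda_n-f'(t_nv)\}_+/a_n$. It converges to $R(v)$ at continuity points of $R$.

For real $t$, let $n(t)$ be the first $n$ with $t_n\ge t$. Since $t_{n+1}/t_n\to1$, we have $t_{n(t)}\sim t$. Write $\lambda(t)=\lambda_{n(t)}$ and $a^\circ(t)=a_{n(t)}$. Monotonicity gives

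$$
\frac{\{\lambda(t)-f'(tv)\}_+}{a^\circ(t)}\longrightarrow R(v)\qquad(t\to\infty) \tag{S7}
$$

at continuity points of $R$. There are two cases.

**Necessity when $R$ is not constant on $(0,v_*)$.** Let $m_t$ be the Stieltjes measure of $v\mapsto f'(tv)$. By (S7), $m_t/a^\circ(t)$ converges vaguely on $(0,v_*)$ to $m=-\mathrm dR\ne0$. Choose a nonnegative $\xi\in C_c(0,v_*)$ with $\int\xi\,\mathrm dm>0$, and set

$$
A(t)=\int\xi\,\mathrm dm_t=\int\xi(u/t)\,\mathrm df'(u).
$$

This function is continuous and eventually positive. For $b$ near one,

$$
\frac{A(bt)}{A(t)}\longrightarrow\frac{\int\xi(v/b)\,m(\mathrm dv)}{\int\xi\,\mathrm dm}\in(0,\infty).
$$

Thus $A$ is regularly varying of some index $\rho\in\mathbb R$.

For $\zeta\in C_c(0,\infty)$ and $b>0$,

$$
\frac{\int\zeta\,\mathrm dm_t}{A(t)}=\frac{A(bt)}{A(t)}\cdot\frac{\int\zeta(bv)\,m_{bt}(\mathrm dv)}{A(bt)}. \tag{S8}
$$

For large $b$, the function $\zeta(b\,\cdot)$ is supported in $(0,v_*)$, so the right side converges. Hence $m_t/A(t)$ converges vaguely on all of $(0,\infty)$ to some $m_\infty\ne0$.

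Passing to the limit in (S8) for arbitrary $b$ shows that $v^{-\rho}m_\infty(\mathrm dv)$ is invariant under dilations. Therefore $m_\infty(\mathrm dv)=Cv^{\rho-1}\mathrm dv$ with $C>0$, which gives (6) with $a=CA$. On $(0,v_*)$, the measure $-\mathrm dR$ is a positive multiple of $m_\infty$. Integrability of $R^{d/2}$ at zero then forces $\rho>-2/d$.

**Necessity when $R$ is constant on $(0,v_*)$.** Integrability gives $v_*<\infty$. Fix $b>1$ and put $D(t)=f'(t)-f'(t/b)$. Apply (S7) at $v_*b^{-3/2}$, $v_*b^{-1/2}$, and $v_*b^{1/2}$ to obtain

$$
\frac{D(tv_*b^{-1/2})}{a^\circ(t)}\to0,\qquad\liminf_{t\to\infty}\frac{D(tv_*b^{1/2})}{a^\circ(t)}\ge R(0+)>0.
$$

Thus $D$ is eventually positive and $D(t/b)/D(t)\to0$. In particular $f'(\infty)=\infty$.

Choose $T$ so that this ratio is at most $1/2$ for $t\ge T$. Telescoping gives $f'(t)\le f'(T)+2D(t)$ for $t\ge T$, so $D(t)\to\infty$. Consequently

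$$
f'(t/b)\le f'(T)+2D(t/b)=o(D(t))=o(f'(t)).
$$

The generator has index $\infty$. This completes the proof. ∎

## S3 Proof of Theorem 2

**Part (i): index zero implies forgetting.** Theorem 1 gives the equivalence of (a) and (b).

Assume (a). Let $\sigma_n$ and $\sigma_n'$ be the scales for two priors, with constants $c$ and $c'$, and put $u_n=\sigma_n/\sigma_n'$. By (8), $u_n^2\sim a(t_n)/a(t_n')$, where $t_n,t_n'\to\infty$ and $t_n/t_n'=(c'/c)u_n^{-d}$. Potter's bounds with $\epsilon=1/d$ give $u_n^{\pm2}\le C\max(u_n,u_n^{-1})$. Thus $u_n$ is bounded away from zero and infinity. Local uniformity now gives $u_n\to1$, and Theorem 1(iii) gives (c).

**Part (i): forgetting implies normality.** Assume (c). Choose a ball around $\theta_0$ of prior mass less than $1/3$. For $j=1,2,3$, let $P^{(j)}$ have $P$-density equal to $j$ on that ball and constant outside it. These priors satisfy (A3) and (A4).

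By Lemma S1, the three functions $jc\,g(\lambda_n^{(j)}-\beta_n|x|^2/2)$ have mass $1+o(1)$ on the unit ball, and their mutual $L^1$ distances there tend to zero. The mass condition and (S5) give

$$
\lambda_n^{(1)}>\lambda_n^{(2)}>\lambda_n^{(3)}>f'(1)
$$

for large $n$. Put

$$
a_n=\lambda_n^{(1)}-\lambda_n^{(2)},\qquad b_n=\frac{\lambda_n^{(1)}-\lambda_n^{(3)}}{a_n}>1,\qquad\sigma_n^2=\frac{a_n}{\beta_n},\qquad G_n(z)=c\sigma_n^d\,g(\lambda_n^{(1)}-a_nz).
$$

Lemma S1 gives $\sigma_n\to0$, so $z_n=1/(2\sigma_n^2)\to\infty$. Let $\pi(\mathrm dz)\propto z^{d/2-1}\mathrm dz$ be the image of Lebesgue measure under $y\mapsto|y|^2/2$. With all integrals over $(0,z_n)$,

$$
\int G_n\,\mathrm d\pi\to1,\qquad\int|2G_n(z+1)-G_n(z)|\,\pi(\mathrm dz)\to0,\qquad\int|3G_n(z+b_n)-G_n(z)|\,\pi(\mathrm dz)\to0. \tag{S9}
$$

We first show that no mass escapes to infinity or to zero. Choose an integer $j_0\ge1$ such that $(1+1/z)^{d/2-1}\le4/3$ for $z\ge j_0$. For $j\ge j_0$, the tails $U_n(j)=\int_j^{z_n}G_n\,\mathrm d\pi$ satisfy

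$$
U_n(j+1)\le\frac43\int_j^{z_n}G_n(z+1)\,\pi(\mathrm dz)\le\frac23U_n(j)+o(1).
$$

Thus $\limsup_nU_n(j)\le(2/3)^{j-j_0}$. Near zero, (S9) gives

$$
\int_0^\epsilon G_n\,\mathrm d\pi\le2G_n(1)\,\pi(0,\epsilon)+o(1),
$$

and $G_n(1)$ is bounded by monotonicity and the mass bound.

By Helly's theorem, every subsequence therefore has a further subsequence along which $G_n\mathbf 1_{(0,z_n)}\to G$ in $L^1(\pi)$ and at continuity points, and $b_n\to b\in[1,\infty]$. Here $G$ is nonincreasing and right continuous, with $\int G\,\mathrm d\pi=1$. If $b=\infty$, the last limit in (S9) would give $G=0$. Hence $b$ is finite and

$$
G(z)=2G(z+1)=3G(z+b)\qquad(z>0).
$$

In particular $G>0$ everywhere. For positive integers $i,j$, monotonicity shows that $i\le jb$ implies $2^i\le3^j$, and that $i\ge jb$ implies $2^i\ge3^j$. Thus $b=\log_23$.

The right-continuous function $2^zG(z)$ has the incommensurable periods $1$ and $\log_23$, so it is constant. Unit mass determines the constant. Hence the whole sequence of laws of $x/\sigma_n$ converges to $N(0,I_d/\log2)$, which proves (b).

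**Part (ii).** Condition (9) says that $f$ has index zero with $a\equiv\kappa/\alpha$. Then (8) gives $n\sigma_n^2\to\kappa$. Since $\tilde\theta_n-\hat\theta_n=O(1/n)$, the stated Gaussian approximation follows.

Conversely, suppose that $\sqrt n\,x$ has a limit other than $\delta_0$. By Theorem 1, $f$ has an index $\rho$. The scale constructed in the sufficiency proof must then satisfy $n\sigma_n^2\to\kappa$ for some $\kappa\in(0,\infty)$. In the notation of that proof, $a_n\to\kappa/\alpha$ and $t_n\sim Cn^{d/2}$. This excludes $\rho=\infty$. Since $t_{n+1}/t_n\to1$, local uniformity gives $a(t)\to\kappa/\alpha$. Therefore $\rho=0$ and (9) holds.

**Part (iii).** Let $F$ be the $\chi_d$ distribution function, and let $F_n$ be the posterior distribution function of $\sqrt n|x|$. The ellipsoid of level $\gamma$ covers $\theta_0$ exactly when

$$
\sqrt n\,|H^{1/2}(\theta_0-\tilde\theta_n)|\le F_n^{-1}(\gamma),
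$$

and the left side converges in law to $F$. Sufficiency follows from part (ii).

For necessity, fix one data sequence satisfying the assumptions and write $\bar F_n$ for its $F_n$. The functions $k_n$ from two such sequences differ only through $\lambda_n$. They are therefore ordered, and both have mass $1+o(1)$ on the unit ball. Lemma S1 gives $\sup|F_n-\bar F_n|\to0$ almost surely.

Suppose that $\bar F_n(z)\to\gamma'\ne F(z)$ along a subsequence, and choose $\gamma$ strictly between these two numbers.

- If $\gamma'>F(z)$, then almost surely $F_n^{-1}(\gamma)\le z$ eventually along the subsequence. The limiting coverage is at most $F(z)<\gamma$.
- If $\gamma'<F(z)$, then almost surely $F_n^{-1}(\gamma)>z$ eventually along it. The limiting coverage is at least $F(z)>\gamma$.

Nominal coverage at every level thus forces $\bar F_n\to F$. Since $K_n$ is spherically symmetric, $\sqrt n\,x$ converges to $N(0,I_d)$ along the fixed data sequence. Part (ii) gives (9) with $\kappa=1$. ∎

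## S4 Proof of Theorem 3

Put $v_n=\beta_n\{L_n-L_n(\hat\theta_n)\}$, $y=\sqrt{\beta_n}\,x$, and $\nu_n=\beta_n^{d/2}P$. Problem (1) is unchanged if we use the loss $v_n$ and weight one. In (F2) and (F3) we may integrate against $\nu_n$ and take densities with respect to it.

On bounded sets of $y$, we have $v_n\to|y|^2/2$ and $\mathrm d\nu_n/\mathrm dy\to c$ uniformly. By (A1) and (S3), there is $\eta>0$ such that, for large $n$, the inequality $v_n\le\eta\beta_n$ implies $|y|^2\le8v_n$. Together with the total mass $\beta_n^{d/2}$, this gives

$$
\nu_n(v_n\le z)\le Cz^{d/2}\qquad\text{for all }z>0. \tag{S10}
$$

**Orders above one.** The function $e^{-\lambda}A_h(\lambda)$ converges locally uniformly on $[0,\infty)$ to a positive multiple of $e^{-\lambda}\lambda^{h+d/2}$. By (S10), it is also bounded by a fixed multiple of that function. Its maximizers therefore converge to $h+d/2$. The densities in (F2) have uniformly bounded supports in $y$, and dominated convergence gives (10).

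**Orders between $d/(d+2)$ and one.** Here $k=-h>d/2$. For $j\in\{k,k+1\}$, summing (S10) over dyadic shells gives $\int_{v_n>M}v_n^{-j}\,\mathrm d\nu_n\le C'M^{d/2-j}$. Hence, locally uniformly in $\tau>0$,

$$
C_j(\tau)\longrightarrow c\,(2\pi)^{d/2}\,\frac{\Gamma(j-d/2)}{\Gamma(j)}\,\tau^{d/2-j},\qquad\frac{C_k(\tau)}{C_{k+1}(\tau)}\longrightarrow\frac{k\tau}{k-d/2}.
$$

By continuity, the equation in (F3) has roots $\tau_n\to k-d/2$. The same tail bound gives convergence in total variation to the density proportional to $(k-d/2+|y|^2/2)^{-k-1}$. This is (10).

**Smaller orders.** Now $k\le d/2$. Any root $\tau_n$ in (F3) is at most $k$, because $C_k(\tau)\ge\tau C_{k+1}(\tau)$. Fatou's lemma gives $C_k(\tau_n)\ge C_k(k)\to\infty$. For $0<\epsilon<M$,

$$
Q_n(v_n>\epsilon)=\frac k{C_k(\tau_n)}\int_{v_n>\epsilon}(\tau_n+v_n)^{-k-1}\,\mathrm d\nu_n\le\frac kM+\frac{kCM^{d/2}}{\epsilon^{k+1}C_k(\tau_n)}.
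$$

Let $n\to\infty$ and then $M\to\infty$. Thus $v_n\to0$, and hence $y\to0$, in $Q_n$-probability. ∎

## S5 Proofs of Theorem 4 and Proposition 7

**The pointwise bound.** Let $\lambda$ be a maximizer in (F2). For every $t$, comparison with $t+h$ gives

$$
hA_{h-1}(\lambda)=A_h(\lambda)\ge e^{\lambda-t-h}A_h(t+h)\ge e^{\lambda-t-h}h^hP(\ell_n\le t).
$$

Also $z_+^{h-1}\le(h-1)^{h-1}e^{z-h+1}$ for every real $z$. Taking $z=\lambda-\ell_n$ yields

$$
\frac{\mathrm dQ_n}{\mathrm dP}\le\left(1-\frac1h\right)^{h-1}\frac{e^{1+t-\ell_n}}{P(\ell_n\le t)},
$$

which proves (11).

**Contraction.** Let $B_n$ be the set in the first line of (12). For $\theta\in B_n$, Chebyshev's inequality bounds the sampling probability of $\{\ell_n(\theta)>2n\varepsilon_n^2\}$ by $1/(n\varepsilon_n^2)$. By Fubini's theorem and Markov's inequality, the event

$$
\Omega_n=\{P(\ell_n\le2n\varepsilon_n^2)\ge P(B_n)/2\}
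$$

has probability at least $1-2/(n\varepsilon_n^2)$. Write $\mathrm E_0$ and $\mathrm E_\theta$ for sampling expectations. For any nonrandom set $E$ and any test $\varphi$, (11) gives

$$
\mathrm E_0\bigl[Q_n(E)(1-\varphi)\mathbf 1_{\Omega_n}\bigr]\le2e^{1+(C+2)n\varepsilon_n^2}\int_E\mathrm E_\theta(1-\varphi)\,P(\mathrm d\theta). \tag{S11}
$$

Taking $\varphi=0$ proves the assertion about $E_n$, and in particular $Q_n(\Theta_n^c)\to0$.

Under the entropy bound, Ghosal et al. (2000, Theorem 7.1) provide, for sufficiently large $M$, tests with $\mathrm E_0\varphi_n\to0$ and

$$
\mathrm E_\theta(1-\varphi_n)\le e^{-(C+4)n\varepsilon_n^2}\qquad\text{for all $\theta\in\Theta_n$ with $d_H(p_\theta,p_0)>M\varepsilon_n$}.
$$

Applying (S11) to this set of parameters completes the proof of Theorem 4. ∎

**Power penalties.** Put $u_n=\mathrm dQ_n/\mathrm dP$ and $Y_n=\int u_n^{1+\eta}\,\mathrm dP$. The growth condition gives $\mathsf D(Q_n\Vert P)\ge Y_n-C$ for a constant $C$, so $Y_n$ is finite. Compare $Q_n$ with $P$ in (1), and apply the Gibbs variational inequality:

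$$
\alpha(Y_n-C)\le\int\ell_n\,\mathrm dP-\int\ell_n\,\mathrm dQ_n\le\int\ell_n\,\mathrm dP+\log\int e^{-\ell_n}\,\mathrm dP+\mathsf{KL}(Q_n\Vert P).
$$

The first term is $O(n)$ in probability, because $P_0|\log(p_0/p_\theta)|\le P_0\log(p_0/p_\theta)+2$. The second is bounded above in probability, because $\mathrm E_0\int e^{-\ell_n}\,\mathrm dP\le1$. The third is at most $\eta^{-1}\log Y_n$ by Jensen's inequality. Hence $Y_n=O(n)$ in probability. Hölder's inequality gives $Q_n(E_n)^{1+\eta}\le Y_nP(E_n)^\eta\to0$. ∎

## S6 Proof of Theorem 5

There are countably many conditions in (14). By passing to almost surely convergent subsequences, it suffices to treat deterministic losses. Let $\lambda_n$ be the maximizer in (F2), put $W_n=\lambda_n-\ell_n$, and abbreviate $A_j=A_j(\lambda_n)$. Write $\mathrm E_n$ for expectation under $Q_n$. We have $W_n>0$ almost surely under $Q_n$.

**Two moment bounds.** The identity $A_h=hA_{h-1}$ gives $\mathrm E_nW_n=h$. Maximality gives $A_h(\lambda_n+\epsilon)\le e^\epsilon A_h$ for $\epsilon>0$, so

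$$
\int_{W_n>0}\bigl\{(W_n+\epsilon)^h-W_n^h-h\epsilon W_n^{h-1}\bigr\}\,\mathrm dP\le(e^\epsilon-1-\epsilon)A_h.
$$

The integrand is nonnegative. Divide by $\epsilon^2$ and apply Fatou's lemma as $\epsilon\downarrow0$ to obtain $h(h-1)\int_{W_n>0}W_n^{h-2}\,\mathrm dP\le A_h$. Therefore

$$
\mathrm E_nW_n=h,\qquad\mathrm E_nW_n^{-1}\le\frac1{h-1}. \tag{S12}
$$

In particular, $W_n$ is tight in $(0,\infty)$.

**Tightness of the functionals.** Fix $K$ and $t\in\mathbb Q^K$. Applying (13) to $(W_n)_+^{h-1}$ gives

$$
\mathrm E_n\left[J_n\left\{\frac{(W_n\circ\Phi_n)_+}{W_n}\right\}^{h-1}\right]\le1.
$$

Since $J_n\to1$ and $W_n$ is tight, $(W_n\circ\Phi_n)_+$ is tight. By (14),

$$
W_n\circ\Phi_n=W_n-t^\top T_n-|t|^2/2+o_{Q_n}(1).
$$

Taking $t$ to be each coordinate vector and its negative shows that $T_n$ is tight.

**Identification of subsequential limits.** Let $(W,T)$ be a subsequential weak limit of $(W_n,T_n)$, so that $0<W<\infty$. Put

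$$
S_n=W_n+|T_n|^2/2,\qquad S=W+|T|^2/2.
$$

Tightness and (14) give $S_n\circ\Phi_n-S_n\to0$ in $Q_n$-probability.

Let $\mathcal O=\{(z,y)\in\mathbb R\times\mathbb R^K:|y|^2<2z\}$. For $F\in C_c(\mathcal O)$, extended by zero, define $\mathsf M(F)=\mathrm E[F(S,T)W^{1-h}]$. If $F\ge0$, then (13) gives

$$
\mathrm E_n\bigl[F(S_n,T_n)W_n^{1-h}\bigr]=\frac1{A_{h-1}}\int F(S_n,T_n)\,\mathrm dP\ge\mathrm E_n\bigl[J_nF(S_n\circ\Phi_n,T_n\circ\Phi_n)W_n^{1-h}\bigr].
$$

The integrand on the left is a bounded continuous function of $(W_n,T_n)$. The one on the right is nonnegative and converges in law. Hence

$$
\mathrm E[F(S,T)W^{1-h}]\ge\mathrm E[F(S,T+t)W^{1-h}].
$$

For small rational $t$, the translate $F(\cdot,\cdot+t)$ also belongs to $C_c(\mathcal O)$. Applying the inequality to that translate with $-t$ gives equality. By linearity and differentiation, $\mathsf M(\partial_{y_j}F)=0$ for all $F\in C_c^\infty(\mathcal O)$ and all $j$.

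Let $\nu_z$ be the conditional law of $T$ given $S=z$. For rational $z_0>0$, take $F(z,y)=F_1(z)F_2(y)$, with $F_1\in C_c^\infty(z_0,\infty)$ and $F_2$ in a countable $C^1$-dense subset of $C_c^\infty(\{|y|^2<2z_0\})$. It follows that, for almost every $z$ under the law of $S$, the measure $(z-|y|^2/2)^{1-h}\nu_z(\mathrm dy)$ has zero distributional gradient on $\{|y|^2<2z\}$. It is therefore a multiple of Lebesgue measure on that ball, and

$$
\nu_z(\mathrm dy)\propto(z-|y|^2/2)_+^{h-1}\,\mathrm dy. \tag{S13}
$$

**Concentration of the scale.** Put $N=h+K/2$. Let $\xi\sim N(0,I_K)$ and $G_0\sim\mathrm{Gamma}(h,1)$ be independent of each other and of $S$. Then $G=G_0+|\xi|^2/2$ has law $\mathrm{Gamma}(N,1)$ and is independent of $\xi/\sqrt G$. Given $G=z$, the law of $\xi$ is (S13). Thus

$$
(W,T)\overset{d}{=}(YG_0,\sqrt Y\,\xi),\qquad Y=S/G. \tag{S14}
$$

In particular, $W/S$ is independent of $S$ and has law $\mathrm{Beta}(h,K/2)$. Its mean is $h/N$, and the mean of its reciprocal is $(N-1)/(h-1)$.

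Fatou's lemma in (S12) gives $\mathrm EW\le h$ and $\mathrm EW^{-1}\le1/(h-1)$. Consequently

$$
\mathrm ES\le N,\qquad\mathrm ES^{-1}\le\frac1{N-1}.
$$

Since $\mathrm EG=N$ and $\mathrm EG^{-1}=1/(N-1)$, we obtain

$$
\mathrm E\frac{(Y-1)^2}Y=\mathrm E\bigl[Y+Y^{-1}-2\bigr]\le\frac2{N-1}. \tag{S15}
$$

Now fix $m$ and any subsequential limit of $(W_n,T_{n,1},\dots,T_{n,m})$. For every $K\ge m$, passing to a further subsequence represents this same limit as the law of $(YG_0,\sqrt Y\xi_1,\dots,\sqrt Y\xi_m)$, with $Y$ satisfying (S15). As $K\to\infty$, $Y\to1$ in probability. Hence, along the full sequence and under $Q_n$,

$$
(W_n,T_{n,1},\dots,T_{n,m})\ \text{converges weakly to}\ \mathrm{Gamma}(h,1)\otimes N(0,I_m). \tag{S16}
$$

**Singularity.** On $\{W_n>0\}$, we have $\mathrm d\Pi_n=c_ne^{W_n}W_n^{1-h}\,\mathrm dQ_n$ for a constant $c_n>0$. Thus $c_n\mathrm E_n[e^{W_n}W_n^{1-h}]\le1$. By (S16) and Fatou's lemma, the expectation tends to infinity, because

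$$
\mathrm E[e^{G_0}G_0^{1-h}]=\int_0^\infty\frac{\mathrm dw}{\Gamma(h)}=\infty.
$$

Hence $c_n\to0$, and $\Pi_n(1/M\le W_n\le M)\to0$ for every $M$. By (S12), the $Q_n$-probability of this set tends to one as $M\to\infty$, uniformly in $n$. Therefore $\|Q_n-\Pi_n\|\to2$. ∎

## S7 Proof of Corollary 6

**Contraction.** Under (15), van der Vaart and van Zanten (2008, Theorem 2.1) provide, for every $C'>1$ and all large $n$, sets $\Theta_n$ such that

$$
\log N(3\varepsilon_n,\Theta_n,\|\cdot\|_\infty)\le6C'n\varepsilon_n^2,\qquad P(\Theta_n^c)\le e^{-C'n\varepsilon_n^2},\qquad P(\|\theta-\theta_0\|_\infty<2\varepsilon_n)\ge e^{-n\varepsilon_n^2}.
$$

For parameters within uniform distance one, their Lemma 3.1 bounds the squared Hellinger distance and both logarithmic moments in (12) by a constant times the squared uniform distance. Taking $C'$ large therefore verifies (12) with a multiple of $\varepsilon_n$, and Theorem 4 applies.

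**Construction of the system.** We may assume that $\zeta_n\ge n^{-1/2}$. Note also that $\zeta_n\to0$. Apply the Gram–Schmidt procedure in $L^2(p_0)$ to $1$, $\psi$, and a linearly independent sequence in $\mathbb H$, discarding dependent terms. This gives bounded, centered, orthonormal functions $\phi_1,\phi_2,\dots$, with $\phi_1=(\psi-P_0\psi)/\sqrt V$. Define

$$
T_{n,j}(\theta)=\sqrt n\,(P_\theta-\mathbb P_n)\phi_j.
$$

Fix $t\in\mathbb Q^K$ and put $\phi=\sum_jt_j\phi_j$. By (16), there are nonrandom $b_n\in\mathbb H$ and a constant $c_t$ with

$$
\|b_n-\phi-c_t\|_\infty=O(\zeta_n),\qquad\|b_n\|_{\mathbb H}=O(\sqrt n\,\zeta_n).
$$

Let $\Phi_n(\theta)=\theta+b_n/\sqrt n$.

**The prior.** The Cameron–Martin formula gives equality in (13) with

$$
\log J_n=-\frac{U_n}{\sqrt n}-\frac{\|b_n\|_{\mathbb H}^2}{2n},
$$

where $U_n\sim N(0,\|b_n\|_{\mathbb H}^2)$ under $P$. The set $\{|U_n|>M\sqrt n\,\varepsilon_n\|b_n\|_{\mathbb H}\}$ has prior mass at most $2e^{-M^2n\varepsilon_n^2/2}$. For large $M$, its $Q_n$-mass tends to zero by Theorem 4. Outside this set, $\log J_n=O(\sqrt n\,\varepsilon_n\zeta_n+\zeta_n^2)=o(1)$.

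**The loss and the functionals.** The $b_n$ are uniformly bounded. Taylor expansion therefore gives, uniformly in $\theta$,

$$
\begin{aligned}
T_{n,j}\circ\Phi_n-T_{n,j}&=\operatorname{Cov}_{p_\theta}(\phi_j,b_n)+O(n^{-1/2}),\\
\ell_n\circ\Phi_n-\ell_n&=-\sqrt n\,\mathbb P_nb_n+n\log P_\theta e^{b_n/\sqrt n}\\
&=\sqrt n\,(P_\theta-\mathbb P_n)b_n+\tfrac12\operatorname{Var}_{p_\theta}b_n+O(n^{-1/2}).
\end{aligned}
$$

On $\{d_H(p_\theta,p_0)\le M\varepsilon_n\}$, we have $\|p_\theta-p_0\|_1=O(\varepsilon_n)$. There the covariance tends uniformly to $t_j$, and the variance tends uniformly to $|t|^2$. Finally,

$$
\sqrt n\,(P_\theta-\mathbb P_n)b_n-t^\top T_n=\sqrt n\,(P_\theta-P_0)(b_n-\phi)-\sqrt n\,(\mathbb P_n-P_0)(b_n-\phi).
$$

The first term is $O(\sqrt n\,\varepsilon_n\zeta_n)$ on the same set. The second does not depend on $\theta$, and has sampling mean zero and variance $O(\zeta_n^2)$. This verifies (14).

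Theorem 5 gives the Gaussian limit. The posterior $\gamma$-quantile of $P_\theta\psi$ is therefore $\mathbb P_n\psi+z_\gamma\sqrt{V/n}+o(n^{-1/2})$ in probability, where $z_\gamma$ is the standard normal quantile. The central limit theorem for $\mathbb P_n\psi$ gives the coverage. ∎
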